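\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathrm D}
\newcommand{\A}{\mathrm A}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\conv}{\mathrm{conv}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The honeycomb and the isodiametric problem]{The honeycomb is not optimal in the isodiametric problem for planar subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a planar convex body $K$, consider the subdivisions of $K$ into $k$ pieces which minimize the largest diameter of a piece. Ca\~nete, Schnell and Segura Gomis conjectured that, for large $k$, the tiling by regular hexagons induces such a subdivision.

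We disprove this conjecture for every $K$. We tile the plane with polygons of diameter less than one and common area $0.65728$, whereas the regular hexagon of unit diameter has area $0.64951\ldots$ Thus the honeycomb theorem becomes false when the perimeter is replaced by the diameter. We also lower the known upper bound for the optimal average area from $0.6884\ldots$ to $0.68$. Finally, we prove that the honeycomb is optimal among periodic tilings by convex hexagons, and that for large $k$ a positive proportion of the pieces of any minimizing convex subdivision have at most five sides.
\end{abstract}

\maketitle

\section{Introduction}

A village owns a vast meadow, which is to be split into allotments. The gardeners do not care about the price of fences, but they dislike carrying water, and so they ask that no two points of the same allotment be more than a hundred steps apart. The mayor wants as few allotments as possible, and the local beekeeper advises her to use regular hexagons. In this paper we will see that she can do better.

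Let $\K^2$ be the family of compact convex subsets of $\R^2$ with non-empty interior, and let $\A(\cdot)$ and $\D(\cdot)$ stand for the \emph{area} and the \emph{diameter}. A \emph{$k$-subdivision} of $K\in\K^2$ is a family of closed connected sets $K_1,\dots,K_k$, called \emph{cells}, such that
\begin{itemize}
\item[(i)] $K=K_1\cup\dots\cup K_k$,
\item[(ii)] the interiors of the cells are pairwise disjoint.
\end{itemize}
It is \emph{convex} if all its cells belong to $\K^2$. We are interested in
\begin{equation}\label{eq:Dk}
\D_k(K):=\inf\max\{\D(K_1),\dots,\D(K_k)\},
\end{equation}
where the infimum runs over the $k$-subdivisions of $K$. Those attaining it will be called \emph{minimizing}.

The isodiametric problem for subdivisions asks how large $\A(K)/\D_k(K)^2$ can be. For $k=1$ the answer is $\pi/4$, by Bieberbach's inequality \cite{Bi}. For $k=2$ it is $2\arctan(3/4)$, as proved by Ca\~nete and Gonz\'alez Merino \cite{CGM}, who extended the work of Miori, Peri and Segura Gomis \cite{MPS} on bisections into equal areas. The study of \eqref{eq:Dk} for larger $k$ goes back at least to Lenz \cite{Le}, in connection with Borsuk's problem. It is equivalent to the study of the $\varepsilon$-entropy of $K$ in the sense of Kolmogorov and Tikhomirov \cite{KT}. Recent estimates for moderate values of $k$ can be found in \cite{PTV,TPV}.

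When $k$ grows, the shape of $K$ loses its influence. A standard subadditivity argument (see Lemma~\ref{lem:limit}) provides a constant $\theta$ such that
\begin{equation}\label{eq:theta}
\lim_{k\to\infty}\frac{\A(K)}{k\,\D_k(K)^2}=\theta\qquad\text{for every }K\in\K^2.
\end{equation}
This number is the optimal average area for a division of the plane into pieces of diameter at most one. To our knowledge, the best estimates available so far are the ones in the paper by Ca\~nete, Schnell and Segura Gomis \cite[Cor.~6.4 and Lemma~6.6]{CSS}, namely
\begin{equation}\label{eq:known}
0.649519\ldots=\frac{3\sqrt3}{8}\leq\theta\leq0.688452\ldots
\end{equation}
The left-hand side is the area of the regular hexagon of unit diameter. The right-hand side is the mean of the areas of the regular pentagon and the regular heptagon of unit diameter. In \cite[\S6]{CSS} it is conjectured that, for large $k$, a minimizing $k$-subdivision is induced by a tiling by regular hexagons. This would give $\theta=3\sqrt3/8$.

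There are good reasons to expect such a statement. Kershner \cite{Ke} proved that the hexagonal arrangement is the best one for covering the plane with \emph{disks} of unit diameter. Hales' honeycomb theorem \cite{Ha} states that regular hexagons minimize the \emph{perimeter} among the divisions of the plane into regions of equal area. Analogous results hold for convex partitions and several other functionals \cite{BFVV}. Our main result shows that the diameter behaves differently, even if the cells are required to be convex, and even if they are required to have equal areas.

\begin{theorem}\label{th:tiling}
There exist
\begin{itemize}
\item[(i)] a periodic tiling of the plane by convex pentagons, hexagons and heptagons of diameter less than $1$, whose average area is $0.65728$, and
\item[(ii)] a periodic tiling of the plane by polygons of diameter less than $1$, each of which has area exactly $0.65728$.
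\end{itemize}
\end{theorem}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.2,line join=round]
\clip (-2.3,-1.15) rectangle (2.3,1.15);
\foreach \p in {-2,...,2}{\foreach \q in {-2,...,1}{
\foreach \sx/\sy/\g in {1/1/0,-1/-1/0,1/-1/1,-1/1/1}{
\begin{scope}[shift={({1.58*\p+0.79*\g},{1.248*\q+0.624*\g})},xscale=\sx,yscale=\sy]
\draw[fill=black!35] (.07,.04)--(.341,-.068)--(.545,.196)--(.385,.428)--(.07,.352)--cycle;
\draw[fill=white] (-.405,.196)--(-.72,.272)--(-.83,.165)--(-.75,-.165)--(-.545,-.196)--(-.341,.068)--cycle;
\draw[fill=black!12] (.07,.04)--(.07,.352)--(-.04,.459)--(-.245,.428)--(-.405,.196)--(-.341,.068)--(-.07,-.04)--cycle;
\end{scope}}}}
\node at (.28,.19) {$T_5$};
\node at (-.6,.04) {$T_6$};
\node at (-.14,.21) {$T_7$};
\end{tikzpicture}
\caption{The tiling from Theorem~\ref{th:tiling}\,(i)}\label{fig:tiling}
\end{figure}

The first tiling is shown in Figure~\ref{fig:tiling}. After a dilation its vertices have integer coordinates, and the proof can be checked by hand. Together with a new upper bound, it improves both sides of \eqref{eq:known}.

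\begin{theorem}\label{th:theta}
The constant in \eqref{eq:theta} satisfies
\[
\frac{3\sqrt3}{8}<0.65728\leq\theta\leq0.68.
\]
\end{theorem}

\begin{remark}
Suppose that all but $o(k)$ cells of a minimizing $k$-subdivision of $K$ were regular hexagons. Applying Bieberbach's inequality to the remaining cells, we would get $\A(K)\leq(3\sqrt3/8+o(1))\,k\,\D_k(K)^2$. Hence the conjecture from \cite{CSS} fails for every $K\in\K^2$ and every large $k$, however the cells near the boundary are chosen.
\end{remark}

\begin{remark}
Rescaled to unit area, the tiles in Theorem~\ref{th:tiling}\,(ii) have diameter less than $1.2335$, against $1.2408\ldots$ for the regular hexagon. This can be seen as a planar counterpart, for the diameter, of the Weaire--Phelan counterexample to Kelvin's conjecture \cite{WP}.
\end{remark}

It is natural to ask what causes this phenomenon. A first guess is that the regular hexagon is not the largest hexagon of unit diameter: Graham \cite{Gr} showed that the maximum area is $0.6749\ldots$ Our next result shows that this is not the reason, since irregular hexagons alone gain nothing on average.

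\begin{theorem}\label{th:periodic}
Consider a periodic tiling of the plane by convex polygons of diameter at most $1$. Let $a$ be the average area of the tiles, and let $f$ be the proportion of tiles with at most five sides. Then,
\begin{equation}\label{eq:periodic}
a\leq0.68\qquad\text{and}\qquad a\leq\frac{3\sqrt3}{8}+0.55\,f.
\end{equation}
In particular, the sharp inequality $a\leq3\sqrt3/8$ holds when all the tiles are hexagons, not necessarily regular or congruent.
\end{theorem}

\begin{corollary}\label{cor:defects}
Let $K\in\K^2$. If $k$ is large enough, then more than $k/100$ cells of any minimizing convex $k$-subdivision of $K$ are polygons with at most five sides.
\end{corollary}

The upper bound in \eqref{eq:known} is the best that can be obtained by estimating each cell separately and using Euler's formula. In order to go below it, we use an identity (Lemma~\ref{lem:identity}) involving, for each tile, a larger polygon whose sides are chords of the neighbouring tiles. We stress that the exact value of $\theta$ remains unknown, and we do not claim that our tilings are optimal.

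Section~\ref{sec:properties} reduces the problem to convex subdivisions and establishes \eqref{eq:theta}. In Section~\ref{sec:tiling} we construct the two tilings of Theorem~\ref{th:tiling}; that section is independent of the others. Section~\ref{sec:periodic} contains the proof of Theorem~\ref{th:periodic}, and in Section~\ref{sec:large} we deduce Theorem~\ref{th:theta} and Corollary~\ref{cor:defects}.

\subsection*{Notation}
We write $|x|$ for the Euclidean norm, $x\times y$ for the determinant of $x,y\in\R^2$, and $\conv$ for the convex hull. A \emph{tiling} is a covering of the plane by polygons with pairwise disjoint interiors. It is \emph{periodic} if it is invariant under a lattice of translations of rank two and has finitely many tiles modulo that lattice. Averages, proportions and sums over the tiles always refer to a set of representatives modulo the lattice.

\section{Properties of minimizing subdivisions}\label{sec:properties}

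We will use the following result of Capoyleas, Rote and Woeginger \cite{CRW}.

\begin{proposition}\label{prop:CRW}
If a finite planar set can be partitioned into at most $k$ subsets of diameter at most $\rho$, then it has such a partition in which any two subsets are separated by a line.
\end{proposition}

\begin{lemma}\label{lem:convex}
Let $K\in\K^2$. The infimum in \eqref{eq:Dk} is attained by a convex $k$-subdivision, and it does not change if we allow all coverings of $K$ by $k$ arbitrary sets.
\end{lemma}

\begin{proof}
Let $\rho\leq\D_k(K)$ be the infimum over all coverings, and take finite sets $X_1\subset X_2\subset\dots\subset K$ with dense union. Since $X_j$ has finitely many partitions, it has one into at most $k$ subsets of diameter at most $\rho$. We choose it as in Proposition~\ref{prop:CRW}.

By the Blaschke Selection Theorem, along a subsequence the convex hulls of these subsets converge to at most $k$ compact convex sets of diameter at most $\rho$. Their union is $K$, and any two of them are weakly separated by a line. The ones with non-empty interior still cover $K$, because their union is closed and dense in $K$. Cutting some of them by lines if necessary, we obtain exactly $k$ cells.
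\end{proof}

In a convex subdivision of $K$, each cell is the intersection of $K$ with half-planes separating it from the other cells. In particular, if $K$ is a square, then the cells are polygons, and their translates form a periodic tiling.

For a bounded set $X$, let $N(X)$ be the least number of sets of diameter at most $1$ which cover $X$.

\begin{lemma}\label{lem:limit}
Equality \eqref{eq:theta} holds with
\begin{equation}\label{eq:sup}
\theta=\sup_{L>0}\frac{L^2}{N([0,L]^2)}.
\end{equation}
\end{lemma}

\begin{proof}
The supremum is at most $\pi/4$ by Bieberbach's inequality. Fix $L>0$ and let $t\to\infty$. The body $tK$ can be covered by $t^2\A(K)/L^2+O(t)$ squares of side $L$. It also contains $t^2\A(K)/(L+2)^2-O(t)$ such squares at mutual distances at least $2$, and no set of diameter at most $1$ meets two of them. Therefore,
\[
\frac{N([0,L]^2)}{(L+2)^2}\leq\liminf_{t\to\infty}\frac{N(tK)}{t^2\A(K)}\leq\limsup_{t\to\infty}\frac{N(tK)}{t^2\A(K)}\leq\frac{N([0,L]^2)}{L^2}.
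\]
The left-hand side is at least $L^2/(\theta(L+2)^2)$. Letting $L\to\infty$ there, and taking the infimum over $L$ on the right, we get $N(tK)/t^2\to\A(K)/\theta$. By Lemma~\ref{lem:convex}, $\D_k(K)\leq1/t$ if and only if $N(tK)\leq k$, and \eqref{eq:theta} follows.
\end{proof}

\section{A tiling which improves the honeycomb}\label{sec:tiling}

Our tiling consists of winding chains of alternating pentagons and heptagons, with pairs of hexagons between them. As a combinatorial pattern, such a chain is known as a grain boundary in graphene \cite{YL}, and we borrow it from there. The positions of the vertices are chosen so that the long diagonals of all the tiles have almost the same length. We work at the scale where this length is close to $500$.

Consider the points
\[
\begin{array}{lll}
v_1=(70,40), & v_6=(-40,459), & v_{11}=(-750,-165),\\
v_2=(341,-68), & v_7=(-245,428), & v_{12}=(-545,-196),\\
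v_3=(545,196), & v_8=(-405,196), & v_{13}=(-341,68),\\
v_4=(385,428), & v_9=(-720,272), & v_{14}=(-70,-40),\\
v_5=(70,352), & v_{10}=(-830,165), &
\end{array}
\]
and the polygons
\[
T_5=v_1v_2v_3v_4v_5,\qquad T_6=v_8v_9v_{10}v_{11}v_{12}v_{13},\qquad T_7=v_1v_5v_6v_7v_8v_{13}v_{14}.
\]

\begin{lemma}\label{lem:tiles}
The polygons $T_5,T_6,T_7$ are convex, their vertices are listed counterclockwise, and their diameters are less than $500$. Moreover,
\[
\A(T_5)=163508,\qquad\A(T_6)=156251.5,\qquad\A(T_7)=173200.5,
\]
and these areas add up to $492960=790\cdot624$.
\end{lemma}

\begin{proof}
The successive sides are the vectors
{\small
\begin{align*}
T_5:\ &(271,-108),\ (204,264),\ (-160,232),\ (-315,-76),\ (0,-312);\\
T_6:\ &(-315,76),\ (-110,-107),\ (80,-330),\ (205,-31),\ (204,264),\ (-64,128);\\
T_7:\ &(0,312),\ (-110,107),\ (-205,-31),\ (-160,-232),\ (64,-128),\ (271,-108),\ (140,80).
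\end{align*}}%
In each list the direction always turns to the left and makes one full turn, which gives the first two assertions.

Up to the signs of the coordinates, the diagonals skipping one vertex of $T_6$ or $T_7$ are
{\small
\begin{align*}
T_6:\ &(425,31),\ (30,437),\ (285,361),\ (409,233),\ (140,392),\ (379,204);\\
T_7:\ &(110,419),\ (315,76),\ (365,263),\ (96,360),\ (335,236),\ (411,28),\ (140,392).
\end{align*}}%
The longest of all the previous vectors is $(409,233)$, with squared length $221570$. The remaining $5+3+7$ diagonals are the following ones.
\[
\begin{array}{l|c|c}
\text{diagonals}&\text{vector, up to signs}&\text{squared length}\\ \hline
v_1v_3,\ v_3v_5,\ v_1v_8,\ v_5v_8&(475,156)&249961\\
v_1v_4,\ v_1v_7&(315,388)&249769\\
v_7v_{14},\ v_9v_{12}&(175,468)&249649\\
v_2v_4&(44,496)&247952\\
v_2v_5&(271,420)&249841\\
v_8v_{11}&(345,361)&249346\\
v_{10}v_{13}&(489,97)&248530\\
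v_5v_{13}&(411,284)&249577\\
v_6v_{13}&(301,391)&243482\\
v_6v_{14}&(30,499)&249901
\end{array}
\]
All these values are less than $500^2$. Finally, the shoelace formula gives
\begin{align*}
2\A(T_5)&=-18400+103896+157800+105560-21840=327016,\\
2\A(T_6)&=30960+106960+260700+57075-103896-39296=312503,\\
2\A(T_7)&=21840+46210+95335+125320+39296+18400+0=346401.\qedhere
\end{align*}
\end{proof}

Let $\Lambda=1580\,\Z\times1248\,\Z$, and let $\Gamma$ be the group formed by the isometries
\[
(x,y)\mapsto\pm(x,y)+\lambda,\qquad(x,y)\mapsto\pm(x,-y)+(790,624)+\lambda,\qquad\lambda\in\Lambda.
\]
The lattice $\Lambda$ has index $4$ in $\Gamma$. The group $\Gamma$ contains the half-turns $\sigma,\tau$ and the glide reflections $\gamma,\delta$ given by
\begin{align*}
\sigma(x,y)&=(-x,-y),&\gamma(x,y)&=(x-790,\,624-y),\\
\tau(x,y)&=(-1580-x,-y),&\delta(x,y)&=(-790-x,\,y-624).
\end{align*}

\begin{lemma}\label{lem:tiling}
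The polygons $\phi(T_n)$, with $\phi\in\Gamma$ and $n\in\{5,6,7\}$, tile the plane.
\end{lemma}

\begin{proof}
Let $\mu$ be the sum of their indicator functions. We first show that $\mu$ is constant almost everywhere. It suffices to see that the counterclockwise boundaries of all these polygons cancel out, as a locally finite formal sum of oriented segments, since then $\mu$ has no jump across any segment.

For an oriented path $c$, put $[c]=\sum_{\phi\in\Gamma}\det(\phi)\,\phi(c)$, so that $[\psi(c)]=\det(\psi)[c]$ for $\psi\in\Gamma$. The boundaries of $T_5,T_6,T_7$ add up to the closed path $c_0=v_1v_2\cdots v_{14}v_1$, and we must show that $[c_0]=0$. We split $c_0$ into six paths, and the coordinates show that
\begin{itemize}
\item $\sigma$ maps $v_{12}v_{13}v_{14}v_1v_2v_3$ onto its own reverse,
\item $\tau$ maps $v_{10}v_{11}$ onto its own reverse,
\item $\gamma$ maps $v_3v_4v_5v_6$ onto $v_7v_8v_9v_{10}$,
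\item $\delta$ maps $v_6v_7$ onto $v_{11}v_{12}$.
\end{itemize}
Since $\det\sigma=\det\tau=1$, each of the first two paths contributes zero. Since $\det\gamma=\det\delta=-1$, the other four cancel in pairs.

Hence $\mu$ is constant almost everywhere. By Lemma~\ref{lem:tiles}, its mean value is $4\cdot492960/(1580\cdot1248)=1$. As the polygons are closed and form a locally finite family, they cover the plane and have pairwise disjoint interiors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tiling}]
The average area of the tiles in Lemma~\ref{lem:tiling} is
\[
492960/3=164320=0.65728\cdot500^2,
\]
and so (i) follows after a dilation of factor $1/500$.

In order to prove (ii), we will transfer an area of $8068.5$ from each pentagon to a hexagon, and an area of $8880.5$ from each heptagon to the adjacent pentagons. Take
\[
w_0=(-420,-116),\quad w_1=(46,196),\quad w_2=(200,-35),\quad w_3=(480,323),
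\]
and the triangles
\[
\Delta_0=v_{12}v_{13}w_0,\quad\Delta_1=v_5v_1w_1,\quad\Delta_2=v_1v_2w_2,\quad\Delta_3=v_3v_4w_3,
\]
whose areas are $8340$, $3744$, $3142.5$ and $2620$. The first one is attached externally to a side of $T_6$, and the other three to sides of $T_5$.

The vertex of $T_6$ farthest from $w_0$ is $v_{10}$, with $|w_0-v_{10}|^2=247061$. Moreover,
\[
|w_1-v_3|^2=249001,\qquad|w_2-v_4|^2=248594,\qquad|w_3-v_1|^2=248189,
\]
while the other squared distances from $w_1,w_2,w_3$ to each other and to the vertices of $T_5$ are less than $210000$. Thus
\begin{equation}\label{eq:bulges}
\D(T_6\cup\Delta_0)<500,\qquad\D(T_5\cup\Delta_1\cup\Delta_2\cup\Delta_3)<500.
\end{equation}

The triangle $\sigma(\Delta_0)$ has base $v_2v_3$, and its apex $(420,116)$ is interior to $T_5$. The triangles $\Delta_1$, $\sigma(\Delta_2)$, $\gamma(\Delta_3)$ have bases $v_1v_5$, $v_{13}v_{14}$, $v_7v_8$, and their apexes $(46,196)$, $(-200,35)$, $(-310,301)$ are interior to $T_7$. These three triangles are pairwise disjoint, as they lie in $\{x>0\}$, $\{x<0,\ y\leq68\}$ and $\{x<0,\ y\geq196\}$, respectively.

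Now move each $w_j$ towards the midpoint of the base of $\Delta_j$, until $\A(\Delta_0)=8068.5$ and $\A(\Delta_1)+\A(\Delta_2)+\A(\Delta_3)=8880.5$. The triangles only shrink, so the previous properties are preserved. The polygons
\begin{gather*}
T_5'=\overline{T_5\setminus\sigma(\Delta_0)}\cup\Delta_1\cup\Delta_2\cup\Delta_3,\qquad T_6'=T_6\cup\Delta_0,\\
T_7'=\overline{T_7\setminus(\Delta_1\cup\sigma(\Delta_2)\cup\gamma(\Delta_3))}
\end{gather*}
all have area $164320$, and their diameters are less than $500$ by \eqref{eq:bulges} and Lemma~\ref{lem:tiles}. Their images under $\Gamma$ tile the plane, since each triangle $\phi(\Delta_j)$ has been removed from exactly one tile and added to exactly one tile. A dilation of factor $1/500$ gives (ii).
\end{proof}

\section{The isodiametric inequality for periodic tilings}\label{sec:periodic}

\subsection{Estimates for a single polygon}
For a cyclic sequence of points $q_1,\dots,q_n$ and $r\in\Z$, let
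\[
S_r:=\frac12\sum_{j=1}^nq_j\times q_{j+r}.
\]
These sums are invariant under translations, and they satisfy $S_{-r}=-S_r$ and $S_{r+n}=S_r$. The number $S_1$ is the signed area of the closed polygon $q_1\cdots q_n$.

Identify $\R^2$ with $\mathbb C$, and expand the sides as $q_{j+1}-q_j=\sum_{m=1}^{n-1}z_m\omega^{jm}$, where $\omega=e^{2\pi\ii/n}$. The non-constant Fourier coefficients of $(q_j)$ are then $z_m/(\omega^m-1)$, and Parseval's identity yields
\begin{equation}\label{eq:fourier}
S_r=\frac n8\sum_{m=1}^{n-1}\frac{\sin(2\pi rm/n)}{\sin^2(\pi m/n)}\,|z_m|^2,\qquad\sum_{m=1}^{n-1}|z_m|^2=\frac1n\sum_{j=1}^n|q_{j+1}-q_j|^2.
\end{equation}
In particular, we recover the classical fact that a closed polygon with $n\geq2$ sides of length at most $1$, simple or not, satisfies
\begin{equation}\label{eq:Rn}
S_1\leq R_n:=\frac n4\cot\frac\pi n.
\end{equation}
Rounded up, the values of $R_2,\dots,R_9$ are
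\begin{equation}\label{eq:Rvalues}
0,\quad0.434,\quad1,\quad1.721,\quad2.599,\quad3.634,\quad4.829,\quad6.182.
\end{equation}

We also need Reinhardt's inequalities \cite{Re}: a convex polygon $Q$ with at most $n$ sides and diameter at most $1$ satisfies
\begin{equation}\label{eq:reinhardt}
\mathrm{per}(Q)\leq2n\sin\frac{\pi}{2n},\qquad\A(Q)\leq\frac n2\cos\frac\pi n\tan\frac\pi{2n}.
\end{equation}
The bound for the area is $\sqrt3/4$ for $n=3$. For $n=6,7,8,9$ it is less than $0.6962$, $0.7198$, $0.7351$ and $0.7457$, respectively. For larger $n$ we will only use $\A(Q)\leq\pi/4$.

An \emph{$n$-cycle} of a convex polygon $Q\in\K^2$ will be a cyclic sequence of $n$ boundary points which goes once around $Q$ counterclockwise and contains all its vertices. Consecutive points are allowed to coincide. For such a sequence, $S_1=\A(Q)$.

\begin{lemma}\label{lem:pentagon}
For a $5$-cycle of a convex polygon $Q$ with $\D(Q)\leq1$, we have $S_3\leq0$ and $S_3+5\A(Q)\leq2.881$.
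\end{lemma}

\begin{proof}
The areas of the five triangles $q_{j-1}q_jq_{j+1}$ add up to $2S_1-S_2$. Two of them with non-consecutive indices have disjoint interiors, so almost every point of $Q$ lies in at most two of them. Hence $S_2\geq0$, that is, $S_3=-S_2\leq0$.

Call $X=|z_1|^2-|z_4|^2$ and $Y=|z_2|^2-|z_3|^2$. By \eqref{eq:fourier},
\[
S_1=\frac54\Big(X\cot\frac\pi5+Y\cot\frac{2\pi}5\Big),\qquad S_2=\frac58\Big(\frac{X}{\sin(\pi/5)}-\frac{Y}{\sin(2\pi/5)}\Big).
\]
From $S_2\geq0$ and $S_1>0$ we get $X>0$ and $Y\leq1.62\,X$. Moreover,
\[
S_3+5S_1=(7.539\ldots)X+(2.687\ldots)Y\leq7.54\,W,\qquad W:=X+\tfrac38\max\{Y,0\}.
\]
Let $p=\mathrm{per}(Q)/5$. Since $p^2\leq4\sin^2(\pi/10)<0.382$ by \eqref{eq:reinhardt}, it suffices to prove that $W\leq p^2$. If $Y\leq0$, this follows from $|z_1|\leq p$. So assume that $Y>0$, and let $u=3Y/(8W)$. Note that $0<u<2/5$, because $Y\leq1.62\,X$.

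After a rotation we can suppose that $z_1>0$. Put $\psi_j=\arg z_2+2\pi j/5$. Then
\[
\xi_j:=\omega^{-j}(q_{j+1}-q_j)=|z_1|+|z_2|e^{\ii\psi_j}+z_3'e^{2\ii\psi_j}+z_4'e^{-2\ii\psi_j},
\]
with $|z_3'|=|z_3|$ and $|z_4'|=|z_4|$. For $s=\sqrt{2u-u^2}$, consider
\begin{align*}
\zeta_j:&=1-u\sin^2\psi_j+\ii s\sin\psi_j\\
&=1-\frac u2+\frac s2\big(e^{\ii\psi_j}-e^{-\ii\psi_j}\big)+\frac u4\big(e^{2\ii\psi_j}+e^{-2\ii\psi_j}\big).
\end{align*}
We have $|\zeta_j|^2=1-u^2\sin^2\psi_j\cos^2\psi_j\leq1$. The five sequences $(e^{\ii m\psi_j})_j$, for $|m|\leq2$, are orthogonal, and so
\[
p\geq\frac15\,\mathrm{Re}\sum_{j=1}^5\xi_j\overline{\zeta_j}\geq\Big(\Big(1-\frac u2\Big)|z_1|-\frac u4|z_4|\Big)+\Big(\frac s2|z_2|-\frac u4|z_3|\Big).
\]
We apply to both brackets the inequality $bx-cy\geq\sqrt{(b^2-c^2)(x^2-y^2)}$, valid for $b\geq c\geq0$ and $x\geq y\geq0$. Since
\[
\Big(1-\frac u2\Big)^2-\frac{u^2}{16}\geq1-u,\qquad\frac{s^2}4-\frac{u^2}{16}=u\Big(\frac12-\frac{5u}{16}\Big)\geq\frac{3u}8,
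\]
we conclude that
\[
p\geq\sqrt{(1-u)X}+\sqrt{3uY/8}=(1-u)\sqrt W+u\sqrt W=\sqrt W.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:others}
For an $n$-cycle of a convex polygon $Q$ with $\D(Q)\leq1$, we have
\begin{itemize}
\item[(i)] $S_3=0$ if $n=3$ or $n=6$,
\item[(ii)] $S_3=-\A(Q)$ and $\A(Q)\leq1/2$ if $n=4$,
\item[(iii)] $2S_3+\A(Q)\leq\frac72\sin\frac\pi7$ if $n=7$,
\item[(iv)] $S_3+\A(Q)\leq\sqrt2$ if $n=8$,
\item[(v)] $S_3\leq n/6$ for every $n$.
\end{itemize}
\end{lemma}

\begin{proof}
The equalities in (i) and (ii) follow from $S_{n-r}=-S_r$, and the area of a quadrilateral is half the determinant of its diagonals.

For (iii), let $l_j=|q_{j+1}-q_j|$. The triangle $q_jq_{j+1}q_{j+4}$ has base $l_j$ and its other two sides have length at most $1$. Hence twice its area is at most $g(l_j)$, where $g(l)=l\sqrt{1-l^2/4}$ is concave and increasing on $[0,1]$. By \eqref{eq:reinhardt},
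\[
2(S_3+S_1-S_4)=\sum_{j=1}^7(q_{j+1}-q_j)\times(q_{j+4}-q_j)\leq7\,g\Big(2\sin\frac\pi{14}\Big)=7\sin\frac\pi7,
\]
and it remains to note that $S_4=-S_3$.

For (iv), let $d_j=q_j-q_{j+4}$, so that $|d_j|\leq1$ and $d_{j+4}=-d_j$. Then
\[
2(S_1+S_3)=\frac12\sum_{j=1}^8d_j\times d_{j+1}=(d_1-d_3)\times d_2+(d_1+d_3)\times d_4,
\]
which is at most $|d_1-d_3|+|d_1+d_3|\leq2\sqrt2$.

Finally, by Jung's theorem we can choose the origin so that $|q_j|\leq1/\sqrt3$ for all $j$, which gives (v).
\end{proof}

\subsection{The outer polygons of a tiling}
Fix a periodic tiling by convex polygons of diameter at most $1$, with $k$ tiles modulo its lattice. The boundaries of the tiles form a plane graph, whose \emph{nodes} are the points that are a vertex of some tile. By convexity, every node has degree at least $3$. We replace, periodically, each node of degree $d>3$ by a plane tree with $d-2$ nodes of degree $3$, and we assign to all of them the position of the original node.

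In this way all the nodes have degree $3$, and the nodes around each tile $Q$ form an $n$-cycle of $Q$, for some $n=n(Q)$ which is at least the number of sides of $Q$. We write $S_3(Q)$ for the corresponding sum. Euler's formula on the torus gives
\begin{equation}\label{eq:euler}
\sum_Q(n(Q)-6)=0.
\end{equation}

Let $q_1,\dots,q_n$ be the nodes around $Q$, and let $q_j'$ be the other end of the third edge at $q_j$. We call $q_1'\cdots q_n'$ the \emph{outer polygon} of $Q$, and we denote its signed area by $B(Q)$. If $Q_j$ is the tile across the edge $q_jq_{j+1}$, then
\begin{equation}\label{eq:four}
q_{j+1}',\ q_{j+1},\ q_j,\ q_j'
\end{equation}
are consecutive nodes around $Q_j$, in counterclockwise order. In particular, \emph{the sides of the outer polygon have length at most $1$}.

\begin{lemma}\label{lem:identity}
We have
\[
4\sum_Q\A(Q)=\sum_Q\big(B(Q)+S_3(Q)\big).
\]
\end{lemma}

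\begin{proof}
Let $\alpha_j(Q)$ be the signed area of the quadrilateral \eqref{eq:four}. When we sum over $j$, the terms $q_j\times q_j'$ cancel, and we get
\begin{equation}\label{eq:ring}
\sum_j\alpha_j(Q)=B(Q)-\A(Q).
\end{equation}
As $Q$ and $j$ vary, each sequence of four consecutive nodes around a tile appears in \eqref{eq:four} exactly once. For a fixed tile $P$, the signed areas of its $n(P)$ quadrilaterals of this kind add up to $3\A(P)-S_3(P)$. Hence
\[
\sum_Q\big(B(Q)-\A(Q)\big)=\sum_P\big(3\A(P)-S_3(P)\big),
\]
as stated.
\end{proof}

\begin{remark}
If all the tiles are hexagons, then $n(Q)=6$ for all $Q$ by \eqref{eq:euler}. Thus $S_3(Q)=0$ and $B(Q)\leq R_6=3\sqrt3/2$, and Lemma~\ref{lem:identity} already gives $a\leq3\sqrt3/8$. The identity also indicates where to look for better tilings. For the regular polygons of unit diameter, the values of $R_n+S_3$ for $n=5$ and $n=7$ add up to $5.34\ldots$, while $2R_6=5.19\ldots$
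\end{remark}

The tiles with $n(Q)=3$, which we call \emph{$3$-tiles}, require a small correction. Let $t(Q)$ be the number of indices $j$ such that $Q_j$ is a $3$-tile.

\begin{lemma}\label{lem:outer}
Let $n=n(Q)$ and $t=t(Q)$. Then $t\leq n/2$, and $t=0$ if $n=3$. Moreover,
\begin{equation}\label{eq:B}
B(Q)\leq R_{n-t}\qquad\text{and}\qquad B(Q)\leq\A(Q)+\frac{n-t}2+\frac{\sqrt3}4\,t.
\end{equation}
\end{lemma}

\begin{proof}
A $3$-tile is a triangle whose only nodes are its vertices. Suppose that two of them share an edge. At each end of this edge there is only one more tile, which is convex, and so the angles of the two triangles there add up to at least $\pi$. This is impossible, since all six angles add up to $2\pi$. Thus $t=0$ if $n=3$. As $Q_j$ and $Q_{j+1}$ share an edge, we also get $t\leq n/2$.

If $Q_j$ is a $3$-tile, then $q_j'=q_{j+1}'$, so the first inequality in \eqref{eq:B} follows from \eqref{eq:Rn}. In this case we also have $\alpha_j(Q)=\A(Q_j)\leq\sqrt3/4$. In any case $\alpha_j(Q)\leq1/2$, because both diagonals of \eqref{eq:four} lie in $Q_j$. Now \eqref{eq:ring} gives the second inequality.
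\end{proof}

\begin{proof}[Proof of Theorem \ref{th:periodic}]
Define
\[
B^*(Q)=\begin{cases}B(Q)-1.05&\text{if }n(Q)=3,\\ B(Q)+0.35\,t(Q)&\text{if }n(Q)\geq4.\end{cases}
\]
Each $3$-tile passes $0.35$ across each of its three edges, and so $\sum B^*(Q)=\sum B(Q)$. We claim that the following table gives upper bounds for each tile $Q$, where $n=n(Q)$ and $\A=\A(Q)$.
\[
\begin{array}{c|c|c|c||c}
n&B^*&S_3&S_3+5\A&6.12+1.515(n-6)\\ \hline
3&-0.61&0&2.17&1.575\\
4&1&0&2&3.09\\
5&1.721&0&2.881&4.605\\
6&3\sqrt3/2&0&3.49&6.12\\
7&3.634&0.76&3.999&7.635\\
8&4+\A&\sqrt2-\A&5.1-\A&9.15\\
9&5.25&1.5&5.23&10.665\\
10&6.54&1.67&5.6&12.18\\
\geq11&0.642\,n+0.79&n/6&n/6+3.93&1.515\,n-2.97
\end{array}
\]
The last column is included for the comparison below.

The columns for $S_3$ and $S_3+5\A$ follow from Lemmas~\ref{lem:pentagon} and~\ref{lem:others}, together with the bounds for the area listed after \eqref{eq:reinhardt}. For instance, if $n=7$, then $S_3+5\A\leq\frac74\sin\frac\pi7+\frac92\cdot0.7198<3.999$.

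For the column of $B^*$ we use \eqref{eq:B}, noting from \eqref{eq:Rvalues} that $R_m-R_{m-1}>0.35$ for $3\leq m\leq9$. If $n=3$, then $B^*\leq R_3-1.05$, and if $4\leq n\leq7$, then $B^*\leq R_n$. If $8\leq n\leq10$, the cases $t=0$ and $t\geq1$ give
\[
B^*\leq\max\Big\{\A+\frac n2,\ R_{n-1}+0.35\Big\}.
\]
If $n\geq11$, then $t\leq n/2$ gives
\[
B^*\leq\frac\pi4+\frac n2+\Big(\frac{\sqrt3}4-0.15\Big)\frac n2\leq0.642\,n+0.79.
\]
This proves the claim.

Every row of the table satisfies $B^*+S_3+5\A\leq6.12+1.515(n-6)$. Summing over the tiles, Lemma~\ref{lem:identity} and \eqref{eq:euler} yield $9ka\leq6.12\,k$, that is, $a\leq0.68$.

The table also shows that
\[
B^*+S_3\leq\frac{3\sqrt3}2+1.8\,(n-6)+\begin{cases}2.2&\text{if }n\leq5,\\0&\text{if }n\geq6.\end{cases}
\]
A tile with $n(Q)\leq5$ has at most five sides, so there are at most $fk$ such tiles. Summing again, we obtain $4ka\leq(3\sqrt3/2)\,k+2.2\,fk$, which is the second inequality in \eqref{eq:periodic}.
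\end{proof}

\section{Subdivisions into many cells}\label{sec:large}

We can now go back to the subdivisions of a convex body.

\begin{proof}[Proof of Theorem \ref{th:theta}]
The tiles from Theorem~\ref{th:tiling}\,(ii) which meet $[0,L]^2$ are contained in $[-1,L+1]^2$. Hence $N([0,L]^2)\leq(L+2)^2/0.65728$, and \eqref{eq:sup} gives $\theta\geq0.65728$.

On the other hand, by Lemma~\ref{lem:convex}, the square $[0,L]^2$ has a convex subdivision into $N([0,L]^2)$ cells of diameter at most $1$. Repeating it periodically and applying Theorem~\ref{th:periodic}, we get $L^2\leq0.68\,N([0,L]^2)$ for every $L>0$. Thus $\theta\leq0.68$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:defects}]
For each $k$, take any minimizing convex $k$-subdivision of $K$, and let $k'$ be the number of its cells which are polygons with at most five sides. Dilate it by the factor $1/\D_k(K)$. Then the cells have diameter at most $1$ and, by \eqref{eq:theta}, the dilated body has area $(\theta+o(1))k$ and perimeter $O(\sqrt k)$.

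Fix $L>2$. A uniformly random translate of the square grid of mesh $L$ has a line meeting a given cell with probability at most $2/L$. So we can choose a translate whose lines meet at most $2k/L$ cells, and each of these cells is cut into at most four parts.

The squares of the grid contained in the dilated body have total area $(\theta+o(1))k$, and they inherit convex subdivisions. Altogether, these subdivisions have at most $k+6k/L$ cells, of which at most $k'+8k/L$ have five sides or fewer. We apply the second inequality in \eqref{eq:periodic} to the periodic tiling generated by each square. Adding up the results, we obtain
\[
(\theta+o(1))\,k\leq\frac{3\sqrt3}8\Big(k+\frac{6k}L\Big)+0.55\Big(k'+\frac{8k}L\Big).
\]
Letting first $k\to\infty$ and then $L\to\infty$, Theorem~\ref{th:theta} gives
\[
\liminf_{k\to\infty}\frac{k'}k\geq\frac{0.65728-3\sqrt3/8}{0.55}>0.014,
\]
which finishes the proof.
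\end{proof}

\begin{thebibliography}{99}

\bibitem{Bi} L.~Bieberbach, \emph{\"Uber eine Extremaleigenschaft des Kreises}, Jber. Deutsch. Math.-Verein. \textbf{24} (1915), 247--250.

\bibitem{BFVV} D.~Bucur, I.~Fragal\`a, B.~Velichkov, G.~Verzini, \emph{On the honeycomb conjecture for a class of minimal convex partitions}, arXiv:1703.05383.

\bibitem{CGM} A.~Ca\~nete, B.~Gonz\'alez Merino, \emph{On the isodiametric and isominwidth inequalities for planar bisections}, arXiv:1903.06461.

\bibitem{CSS} A.~Ca\~nete, U.~Schnell, S.~Segura Gomis, \emph{Subdivisions of rotationally symmetric planar convex bodies minimizing the maximum relative diameter}, J. Math. Anal. Appl. \textbf{435} (2016), 718--734; arXiv:1501.03907.

\bibitem{CRW} V.~Capoyleas, G.~Rote, G.~Woeginger, \emph{Geometric clusterings}, J. Algorithms \textbf{12} (1991), 341--356.

\bibitem{Gr} R.~L.~Graham, \emph{The largest small hexagon}, J. Combin. Theory Ser. A \textbf{18} (1975), 165--170.

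\bibitem{Ha} T.~C.~Hales, \emph{The honeycomb conjecture}, Discrete Comput. Geom. \textbf{25} (2001), 1--22.

\bibitem{Ke} R.~Kershner, \emph{The number of circles covering a set}, Amer. J. Math. \textbf{61} (1939), 665--671.

\bibitem{KT} A.~N.~Kolmogorov, V.~M.~Tikhomirov, \emph{$\varepsilon$-entropy and $\varepsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959), no.~2, 3--86.

\bibitem{Le} H.~Lenz, \emph{\"Uber die Bedeckung ebener Punktmengen durch solche kleineren Durchmessers}, Arch. Math. \textbf{7} (1956), 34--40.

\bibitem{MPS} C.~Miori, C.~Peri, S.~Segura Gomis, \emph{On fencing problems}, J. Math. Anal. Appl. \textbf{300} (2004), 464--476.

\bibitem{PTV} D.~S.~Protasov, A.~D.~Tolmachev, V.~A.~Voronov, \emph{Optimal partitions of the flat torus into parts of smaller diameter}, arXiv:2402.03997.

\bibitem{Re} K.~Reinhardt, \emph{Extremale Polygone gegebenen Durchmessers}, Jber. Deutsch. Math.-Verein. \textbf{31} (1922), 251--270.

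\bibitem{TPV} A.~D.~Tolmachev, D.~S.~Protasov, V.~A.~Voronov, \emph{Coverings of planar and three-dimensional sets with subsets of smaller diameter}, arXiv:2210.12394.

\bibitem{WP} D.~Weaire, R.~Phelan, \emph{A counter-example to Kelvin's conjecture on minimal surfaces}, Philos. Mag. Lett. \textbf{69} (1994), 107--110.

\bibitem{YL} O.~V.~Yazyev, S.~G.~Louie, \emph{Topological defects in graphene: dislocations and grain boundaries}, Phys. Rev. B \textbf{81} (2010), 195420.

\end{thebibliography}

\end{document}
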